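# Kac positivity for quivers with enough loops, by Durfee dissection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy proved a refined form of Kac's positivity conjecture for quivers with a loop at every vertex. He deduced it from Efimov's theorem on cohomological Hall algebras. We prove it by one induction on two classical partition identities, which we also prove. The argument uses only formal power series and gives a subtraction-free recursion for the polynomials. The same induction proves the positivity of the Donaldson–Thomas invariants of every symmetric quiver.

## 1. Introduction

### Notation

Put $\mathbb N=\{0,1,2,\dots\}$, $t=q^{-1}$ and $(t)_n=(1-t)\cdots(1-t^n)$. For a finite set $I$ and $d\in\mathbb N^I$, put $|d|=\sum d_i$, $x^d=\prod x_i^{d_i}$ and $(t)_d=\prod (t)_{d_i}$.

For power series in variables $x_i$ over $\mathbb Q(q)$, let $\psi_n$ be the substitution $q\mapsto q^n$, $x_i\mapsto x_i^n$. The plethystic exponential and its inverse are
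$$\operatorname{Exp}f=\exp\sum_{n\ge1}\frac{\psi_nf}{n},\qquad \operatorname{Log}F=\sum_{n\ge1}\frac{\mu(n)}n\,\psi_n\log F,$$
where $f$ has constant term $0$ and $F$ has constant term $1$. Three properties follow at once from these formulas.

- $\operatorname{Log}$ turns products into sums.
- The terms of $\operatorname{Log}F$ of degree at most $N$ in $x$ depend only on those of $F$.
- $\operatorname{Log}$ commutes with replacing variables by $0$ or by monomials $q^cx^\alpha$ with $c\in\mathbb Z$ and $\alpha\ne0$, because each $\psi_n$ does.

### The theorem

Let $Q$ be a finite quiver with vertex set $Q_0$ and Tits form
$$T(\alpha)=\sum_{i}\alpha_i^2-\sum_{\text{arrows }i\to j}\alpha_i\alpha_j .$$
The Kac polynomial $a_\alpha(q)$ counts the isomorphism classes of absolutely indecomposable representations of $Q$ over $\mathbb F_q$ of dimension vector $\alpha$. In variables $x_{ki}$ ($k\ge1$, $i\in Q_0$), define
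$$s=\sum_{\gamma}\ \prod_{k\ge1}\frac{q^{-T(\gamma_k+\gamma_{k+1}+\cdots)}}{(t)_{\gamma_k}}\prod_{i\in Q_0}x_{ki}^{\gamma_{ki}},$$
where $\gamma=(\gamma_1,\gamma_2,\dots)$ runs over the finitely supported sequences in $\mathbb N^{Q_0}$. This is the series $s$ of [Mo, §5], written in terms of $\gamma_k=\lambda_k-\lambda_{k+1}$.

Hua's formula, an orbit count valid for every quiver, states that
$$\sum_{\alpha\neq0}a_\alpha(q)x^\alpha=(q-1)\operatorname{Log}\big(s|_{x_{ki}=x_i^k}\big).\tag{H}$$
See [Hu1, Theorem 4.6], or [Hu2, Theorem 1.1] for this form.

**Theorem A** (Mozgovoy [Mo, Theorem 5.1 and Corollary 5.2]). *Suppose that $Q$ has at least one loop at every vertex. Then:*

*(a) every coefficient of $(q-1)\operatorname{Log}s$ lies in $\mathbb N[q]$;*

*(b) $a_\alpha(q)\in\mathbb N[q]$ for every $\alpha$.*

Our proof of (a) is self-contained. As in [Mo], formula (H) is used only to pass from (a) to (b).

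### Previous work

Kac [Ka] conjectured (b) for all quivers. Crawley-Boevey and Van den Bergh [CV] proved this for indivisible $\alpha$. Hausel, Letellier and Rodriguez-Villegas [HLR] proved it in general using the cohomology of quiver varieties, and Davison [Da] gave a proof using critical cohomology.

The refinement (a) was conjectured for one-vertex quivers by Rodriguez-Villegas [RV]. Mozgovoy deduced it from the positivity of the Donaldson–Thomas (DT) invariants of symmetric quivers. The later treatment in [Hu2] rests on the same input.

Efimov [Ef] proved DT positivity by showing that the cohomological Hall algebra is free supercommutative, as conjectured by Kontsevich and Soibelman [KS]. Other proofs use quiver varieties [HLR], intersection cohomology [MR], vertex Lie algebras [DM], or Koszul duality with an action of the Weyl algebra [DFR]. Reineke [Re] gave a combinatorial treatment of one-vertex quivers. A combinatorial model at $q=1$ for quivers with enough loops, built on Efimov's construction, is given in [RRT].

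The most elementary earlier approach that I know is the *quiver diagonalization* of Jankowski, Kucharski, Larraguível, Noshchenko and Sułkowski [JKLNS]. It iterates the *unlinking* move of Ekholm, Kucharski and Longhi [EKL], which removes a pair of arrows between distinct vertices at the cost of a new vertex of higher degree. The process ends at one-vertex quivers with arbitrarily many loops. Positivity for those quivers must then be supplied by a separate theorem.

### What is new

The statements proved here are known, and the contribution is the proof. The new observation is that **loops can be removed too**, by a partition identity of P. Hall. This move preserves nonnegativity because $kl\ge\min(k,l)$. With both moves available, the induction ends at Euler's identity
$$\sum_{n\ge0}\frac{x^n}{(t)_n}=\prod_{k\ge0}\frac1{1-t^kx}=\operatorname{Exp}\frac{x}{1-t}.\tag{E}$$
No theorem about one-vertex quivers is needed, and no auxiliary algebra or variety appears. Polynomiality, integrality and positivity are all proved at once. To my knowledge the loop move has not been used for this purpose before.

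Sections 2 and 3 contain the whole proof of Theorem A. Section 4, which is not needed for it, also proves the two positivity results from which Mozgovoy derived it.

## 2. Two partition identities

The first identity is the Durfee rectangle identity. The second is Hall's [Ha]. Both dissections below are classical; see [An] for successive Durfee squares.

**Lemma.** *For $a,b,n\in\mathbb N$, with all summation variables in $\mathbb N$,*
$$\frac1{(t)_a(t)_b}=\sum_{\substack{u+w=a\\ v+w=b}}\frac{t^{uv}}{(t)_u(t)_v(t)_w},\tag{1}$$
$$\frac{t^n}{(t)_n}=\sum_{u_1+2u_2+3u_3+\cdots=n}\frac{t^{\sum_{k,l}\min(k,l)u_ku_l}}{(t)_{u_1}(t)_{u_2}\cdots}.\tag{2}$$

*Proof.* Give a Young diagram $\lambda$ the weight $t^{|\lambda|}$. Diagrams with at most $n$ rows have total weight $1/(t)_n$, and those with exactly $n$ rows have total weight $t^n/(t)_n$. Those that fit in a $w\times v$ box have total weight $(t)_{v+w}/\big((t)_v(t)_w\big)$.

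(1) By symmetry assume $a\le b$. In a diagram with at most $a$ rows, take the largest $u\ge0$ such that the diagram contains a rectangle with $u$ rows and $v=u+b-a$ columns. Put $w=a-u$, so that $v+w=b$. To the right of the rectangle lies an arbitrary diagram with at most $u$ rows. Below it lies an arbitrary diagram in a $w\times v$ box. Hence
$$\frac1{(t)_a}=\sum_{u=0}^a t^{uv}\,\frac1{(t)_u}\,\frac{(t)_b}{(t)_v(t)_w}.$$

(2) In a diagram with exactly $n$ rows, take the largest square in the top left corner. Do the same in the rows below that square, and continue. The sides $n_1\ge n_2\ge\cdots$ of the squares sum to $n$.

To the right of the first square lies an arbitrary diagram with at most $n_1$ rows. Maximality of the $k$-th square says exactly that the rows below it have length at most $n_k$. So to the right of the next square lies an arbitrary diagram in an $n_{k+1}\times u_k$ box, where $u_k=n_k-n_{k+1}$. The diagrams with given $n_1,n_2,\dots$ therefore have total weight
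$$\frac{t^{\sum n_k^2}}{(t)_{n_1}}\prod_{k\ge1}\frac{(t)_{n_k}}{(t)_{n_{k+1}}(t)_{u_k}}=\frac{t^{\sum n_k^2}}{\prod_k(t)_{u_k}}.$$
Since $n_k=u_k+u_{k+1}+\cdots$, we have $\sum n_k=\sum ku_k$ and $\sum n_k^2=\sum_{k,l}\min(k,l)u_ku_l$. ∎

## 3. The proof

Let $I$ be a finite set. Call a polynomial $P$ in variables $(d_i)_{i\in I}$ *nonnegative* if it has degree at most $2$, no constant term, and all coefficients in $\mathbb N$. Define $F_P$ and $b_\alpha(P)\in\mathbb Q(q)$ by
$$F_P(x)=\sum_{d\in\mathbb N^I}\frac{q^{P(d)}}{(t)_d}x^d,\qquad (1-t)\operatorname{Log}F_P=\sum_{\alpha\ne0}b_\alpha(P)\,x^\alpha .$$

**Theorem B.** *If $P$ is nonnegative, then $b_\alpha(P)\in\mathbb N[q]$ for all $\alpha\neq0$.*

*Proof.* Let $e(P)$ be the sum of the coefficients of the quadratic monomials of $P$. We use induction on $N=|\alpha|$ and, for fixed $N$, on $e(P)$. All finite sets $I$ are treated simultaneously.

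If $e(P)=0$, then $P=\sum c_id_i$, and (E) gives $(1-t)\operatorname{Log}F_P=\sum q^{c_i}x_i$. This settles the case $e(P)=0$.

Otherwise write $P=R+d_id_j$ with $R$ nonnegative, where possibly $i=j$. We define a finite set $I'\supseteq I$, an additive map $\pi:\mathbb N^{I'}\to\mathbb N^I$ that is the identity on $\mathbb N^I$, and a polynomial $S$ in $m\in\mathbb N^{I'}$. Write $\varepsilon_h$ for the basis vectors.

- **Edge move ($i\ne j$).** Add one index $*$, with $\pi(\varepsilon_*)=\varepsilon_i+\varepsilon_j$. Put
$$S(m)=(m_i+m_*)(m_j+m_*)-m_im_j=m_*(m_i+m_j+m_*).$$

- **Loop move ($i=j$).** Put $i_1=i$ and add indices $i_2,\dots,i_N$, with $\pi(\varepsilon_{i_k})=k\varepsilon_i$. Put
$$S(m)=\sum_{k,l=1}^N\big(kl-\min(k,l)\big)m_{i_k}m_{i_l}+\sum_{k=1}^Nk\,m_{i_k}.$$

In both cases $S$ is nonnegative, and hence so is $P'=R\circ\pi+S$. Moreover,
$$\frac{q^{d_id_j}}{(t)_d}=\sum_{\pi(m)=d}\frac{q^{S(m)}}{(t)_m}\qquad\text{for }|d|\le N.\tag{3}$$
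For the edge move, this is (1) with $(a,b)=(d_i,d_j)$, multiplied by $q^{ab}$. For the loop move, it is (2) with $n=d_i$, multiplied by $q^{n^2+n}$. The factors $(t)_{d_h}$ with $h\ne i,j$ are the same on both sides.

Multiply (3) by $q^{R(d)}x^d$ and sum over $d$. This shows that the substitution $y^m\mapsto x^{\pi(m)}$ turns $F_{P'}(y)$ into $F_P(x)$, up to terms of degree greater than $N$. Taking $\operatorname{Log}$ gives
$$b_\alpha(P)=\sum_{\pi(\beta)=\alpha}b_\beta(P').\tag{4}$$

The sum is finite. Every new index $h$ has $|\pi(\varepsilon_h)|\ge2$. So if $\beta$ has a nonzero new coordinate, then $|\beta|<N$, and $b_\beta(P')\in\mathbb N[q]$ by induction on $N$.

The only other term is $\beta=\alpha$. Setting the new variables to zero shows that it equals $b_\alpha(P'|_{\mathbb N^I})$. The restriction $P'|_{\mathbb N^I}$ is $R$ for the edge move and $R+d_i$ for the loop move. In both cases $e$ has dropped by one, so this term lies in $\mathbb N[q]$ by induction on $e$. ∎

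**Proof of Theorem A.** Since $Q$ has a loop at every vertex, $-T$ is nonnegative. Fix $n$ and set $x_{ki}=0$ for $k>n$. Then $s$ becomes $F_P$ for the nonnegative polynomial
$$P(\gamma)=-\sum_{k=1}^nT(\gamma_k+\dots+\gamma_n),\qquad I=\{1,\dots,n\}\times Q_0 .$$
We have $q-1=q(1-t)$. So for $\gamma\in\mathbb N^I$, the coefficient of $x^\gamma$ in $(q-1)\operatorname{Log}s$ is $q\,b_\gamma(P)\in\mathbb N[q]$. As $n$ is arbitrary, this proves (a).

For (b), take $n=|\alpha|$. By (H),
$$a_\alpha(q)=q\sum_{\gamma_1+2\gamma_2+\dots+n\gamma_n=\alpha}b_\gamma(P)\ \in\ \mathbb N[q].\qquad ∎$$

**Example.** Take $P=d^2$ in one variable and $\alpha=3$. The loop move gives
$$P'=2m_1m_2+4m_1m_3+8m_2m_3+2m_2^2+6m_3^2+m_1+2m_2+3m_3,$$
and (4) reads
$$b_3(P)=b_{(3,0,0)}(P')+b_{(1,1,0)}(P')+b_{(0,0,1)}(P')=0+(q^6+q^7)+q^9 .$$
Thus $q\,b_3(P)=q^7+q^8+q^{10}$. This agrees with the DT invariant $\Omega^{(3)}_3$ listed in [Mo, §3].

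## 4. Two supplements

### Twisting preserves positivity

The following is [Mo, Theorem 4.3]. The reduction to the series $F_P$ is Mozgovoy's.

**Corollary C.** *Let $C$ be an $r\times r$ matrix over $\mathbb N$, and let $\tau$ be the $\mathbb Q(q)$-linear operator $x^\alpha\mapsto q^{\alpha^\top C\alpha}x^\alpha$ on power series in $x_1,\dots,x_r$. If $f$ has coefficients in $\mathbb N[q]$ and constant term $0$, then the same is true of*
$$g=(q-1)\operatorname{Log}\Big(\tau\operatorname{Exp}\frac f{q-1}\Big).$$

*Proof.* Each coefficient of $g$ depends on only finitely many terms of $f$. So we may assume that $f=\sum_{h\in I}q^{c_h}x^{\alpha_h}$ is a finite sum, with repetitions allowed. Put $P(d)=\sum_{h,h'}(\alpha_h^\top C\alpha_{h'})d_hd_{h'}$, which is nonnegative. By (E),
$$\tau\operatorname{Exp}\frac f{q-1}=F_P(y)\big|_{y_h=q^{c_h-1}x^{\alpha_h}}.$$
By Theorem B, the coefficients of $g$ lie in $\mathbb N[q^{\pm1}]$. The operations $\operatorname{Exp}$, $\tau$, $\operatorname{Log}$ and multiplication by $(q-1)^{\pm1}$ all preserve regularity of the coefficients at $q=0$. Hence no negative power of $q$ occurs. ∎

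### All symmetric quivers

Adjoin $q^{1/2}$, with $\psi_n(q^{1/2})=q^{n/2}$, and put $z=-q^{1/2}$. The DT invariants $\Omega_\alpha$ of a symmetric quiver with Tits form $T$ are defined by
$$\sum_{\alpha\ne0}\Omega_\alpha x^\alpha=(q-1)\operatorname{Log}\sum_d\frac{z^{-T(d)}}{(t)_d}x^d .$$
The next result is the numerical consequence of Efimov's theorem that appears in [Mo] as Conjecture 1. It makes no assumption about loops.

**Theorem D.** *For every symmetric quiver, $\Omega_\alpha\in\mathbb N[z^{\pm1}]$.*

*Proof.* Consider the class of polynomials
$$B(d)=\sum_{g,h\in I}B_{gh}d_gd_h+2\sum_{h\in I}c_hd_h,$$
where $c_h\in\mathbb N$ and $(B_{gh})$ is a symmetric integer matrix with $B_{gh}\ge-\delta_{gh}$. This class contains $-T$. We show that for every such $B$, the coefficient of $x^\alpha$ in
$$(1-t)\operatorname{Log}\sum_d \frac{z^{B(d)}}{(t)_d}x^d$$
lies in $\mathbb N[z^{\pm1}]$. This suffices because $q=z^2$. We use induction on $|\alpha|$ and then on $e=\sum_{g,h}(B_{gh}+\delta_{gh})\ge0$.

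If no entry $B_{gh}$ is positive, the matrix is diagonal with entries $0$ and $-1$. The series is then a product of one-variable series. Each factor is either (E) or Euler's second series
$$\sum_{n\ge0}\frac{z^{-n^2}x^n}{(t)_n}=\prod_{k\ge0}(1-t^{k+1/2}x)=\operatorname{Exp}\frac{z^{-1}x}{1-t},$$
evaluated at $x=q^{c_h}x_h$. The claim follows in this case.

Otherwise choose $i,j$ with $B_{ij}\ge1$ and write $B=R+2d_id_j$. Put $B'=R\circ\pi+2S$, with $\pi$ and $S$ as in Section 3. Since $z^2=q$, identity (3) gives the recursion (4) for $B$ and $B'$.

We check that $B'$ is in the class. Its linear coefficients lie in $2\mathbb N$. For the edge move, the changed or new matrix entries are
$$B'_{ij}=B_{ij}-1,\qquad B'_{h*}=B_{hi}+B_{hj}\ \ (h\in I),\qquad B'_{**}=B_{ii}+B_{jj}+2B_{ij}.$$
All are at least $0$ because $B_{ij}\ge1$. For the loop move they are
$$B'_{hi_k}=kB_{hi}\ \ (h\in I\setminus\{i\}),\qquad B'_{i_ki_l}=klB_{ii}-2\min(k,l).$$
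Since $B_{ii}\ge1$, all are at least $0$, except possibly $B'_{ii}=B_{ii}-2\ge-1$.

As before, each term of (4) with a nonzero new coordinate has $|\beta|<|\alpha|$. The remaining term comes from $B'|_{\mathbb N^I}$, for which $e$ has dropped by $2$. This completes the induction. ∎

We do not reprove the freeness of the cohomological Hall algebra. Nor do we obtain Kac's conjecture for quivers with loop-free vertices, where Theorem A(a) fails [Mo, Remark 5.4].
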